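\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\g{\mathfrak g}
\def\J{\mathfrak J}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\OO{\mathbb O}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\vac{\mathbf 1}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\pagestyle{plain}

\title{Arc spaces and affine vertex algebras: classical freeness up to about twice the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

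\begin{abstract}
Let $\g$ be a complex simple Lie algebra with dual Coxeter number $h^\vee$, and let $k$ be a positive integer. We prove that the PBW graded vacuum module $\gr L_k(\g)$ agrees with the arc algebra of the $C_2$-algebra in all PBW degrees at most $2k-8h^\vee+6$, with no restriction on the conformal weight. The main step is a saturation bound for the powers of the ideal of a homogeneous variety, which does not involve the embedding dimension. As an application, we give a closed formula for the PBW graded character in these degrees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical freeness}
We work over $\C$. A vertex algebra $V$ carries a canonical filtration, due to Li \cite{Li}. The associated graded $\gr V$ is a commutative differential algebra, generated by Zhu's $C_2$-algebra $R_V$. Writing $J_\infty(R_V)$ for the coordinate ring of the arc space of $\Spec R_V$, we have a surjection
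\begin{equation}\label{eq:canonical}
J_\infty(R_V)\longrightarrow \gr V.
\end{equation}
Following van Ekeren and Heluani \cite{EH}, $V$ is called \emph{classically free} if \eqref{eq:canonical} is an isomorphism.

\subsection{Affine vertex algebras}
Let $\g$ be a simple Lie algebra with highest root $\theta$, dual Coxeter number $h^\vee$ and minimal nilpotent orbit $\OO$. The invariant form is normalized by $(\theta,\theta)=2$. For a positive integer $k$, the simple affine vertex algebra is $L_k(\g)=V^k(\g)/N_k$, where $N_k$ is the submodule generated by the singular vector $e_\theta(-1)^{k+1}\vac$ \cite{Kac}.

The PBW filtration of $V^k(\g)=U(t^{-1}\g[t^{-1}])\vac$ has associated graded algebra
$$S=\Sym(t^{-1}\g[t^{-1}])=\bigoplus_{d\geq 0}S_d .$$
The generator $x(-j)=x\otimes t^{-j}$ has \emph{degree} $1$ and \emph{weight} $j$, and $S$ has a derivation given by $\partial x(-j)=j\,x(-j-1)$. Put
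$$x(z)=e^{z\partial}x(-1)=\sum_{j\geq 0}x(-j-1)z^j,$$
and let $\J_k\subset S$ be the ideal generated by the coefficients of $x(z)^{k+1}$ for $x\in\OO$.

The $C_2$-algebra of $L_k(\g)$ is $\Sym(\g)/(x^{k+1}\,|\ x\in\OO)$; see \cite{FFL}. On each weight space, Li's filtration is the PBW filtration up to reindexing \cite{Ar,Li}. So for $V=L_k(\g)$, the map \eqref{eq:canonical} is the natural surjection
$$\pi_k:S/\J_k\longrightarrow \gr L_k(\g)=S/\gr N_k .$$

E. Feigin conjectured that $\pi_k$ is always an isomorphism \cite{F2}. For $\mathfrak{sl}_2$, this follows from the bases of Meurman and Primc \cite{MP,EH}. Linshaw and Song proved it for $\mathfrak{sp}_{2n}$ at every level \cite{LS2}, as an application of their fundamental theorems of invariant theory for arc spaces \cite{LS1}. Their result was extended to orthosymplectic superalgebras in \cite{CLS}. Kanade proved the conjecture for $\mathfrak{sl}_n$ at level one \cite{Ka}. On the other hand, Song and Zeng showed that it fails for $E_8$ at level one \cite{SZ}.

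It is therefore natural to ask how much of the conjecture holds for every $\g$. The difficulty is that a relation of degree $d$ in $\gr L_k(\g)$ can arise by cancellation among elements of $N_k$ of higher degree. The relations among the fields $x(z)^{k+1}$ which govern such cancellations were studied by Primc \cite{P}; see \cite{PS} for their combinatorial use in length $k+2$.

\subsection{Powers of ideals of homogeneous varieties}
We approach this question through projective geometry. Let $H$ be a connected semisimple group, $E$ an irreducible $H$-module with highest weight $\lambda\neq 0$, and $Z\subset\PP(E)$ the orbit of the highest weight line. Let $I\subset P=\Sym(E^*)$ be the ideal of $Z$, and $\cI$ its ideal sheaf. Write $I^{(m)}_d$ for the space of forms of degree $d$ which vanish to order at least $m$ along $Z$.

Fix a positive integer $b$ such that
\begin{equation}\label{eq:b}
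\langle\nu,\alpha^\vee\rangle\geq -b\,\langle\lambda,\alpha^\vee\rangle
\end{equation}
for all weights $\nu$ of $E$ and all simple roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle>0$. In Section \ref{sec:powers} we prove the following result.

\begin{thm}\label{thm:sat}
Suppose that $m=1$ and $d\geq 0$, or that $m\geq 2$ and
$$d-2m+2\ \geq\ \max\big\{4b+2,\ 2b\min(m-1,\dim Z+1)\big\}.$$
\begin{enumerate}
\item We have $I^{(m)}_d=(I^m)_d$.
\item For $0\leq j<m$, the natural map
$$(I^j/I^{j+1})_d\longrightarrow H^0\big(Z,(\cI^j/\cI^{j+1})(d)\big)$$
is an isomorphism, and $(\cI^j/\cI^{j+1})(d)$ has no higher cohomology.
\end{enumerate}
\end{thm}

Ein, H\`a and Lazarsfeld proved a saturation bound of the same slope for every smooth variety defined by quadrics \cite{EHL}. Their constant grows with the dimension of the ambient space. In our application that dimension tends to infinity with the conformal weight, while $b$ and $\dim Z$ stay fixed.

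\subsection{Application to vertex algebras}
Set
$$\delta(k)=\max\Big\{\,2k-8h^\vee+6,\ \ \min\big(2k-8,\lfloor 6(k+1)/5\rfloor\big),\ \ k+1\,\Big\}.$$
The first term dominates for large $k$, and the other two do not depend on $\g$. Our main result is proved in Section \ref{sec:application}.

\begin{thm}\label{thm:main}
Let $\g$ be any simple Lie algebra and $k$ any positive integer. The following hold in every degree $d\leq\delta(k)$ and in every weight.
\begin{enumerate}
\item The map $\pi_k$ is an isomorphism.
\item The map $\gr L_k(\g)\to(\gr L_1(\g))^{\otimes k}$ induced by the diagonal embedding is injective.
\end{enumerate}
\end{thm}

In particular, the first degree in which classical freeness fails, if there is one, is at least $2k-O(1)$. The proof needs one fact about level one (Lemma \ref{lem:levelone}), whose proof is given in Section \ref{sec:proof}.

Let $W$ be the Weyl group of $\g$, $W_\theta$ the stabilizer of $\theta$, and $\Psi$ the set of roots $\alpha$ with $(\alpha,\theta)>0$. In characters, $u$ records the degree and $q$ the weight. Thus
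$$\ch S=\prod_{j\geq1}\prod_\beta(1-uq^je^\beta)^{-1},$$
where $\beta$ runs over the weights of $\g$ with multiplicity.

\begin{cor}\label{cor:char}
Modulo $u^{\delta(k)+1}$, the character of $\gr L_k(\g)$ is
$$
\ch S\cdot\bigg(1-\sum_{w\in W/W_\theta}w\bigg[(uqe^\theta)^{k+1}\,
\frac{1-uq^2e^\theta}{1-q}\prod_{\alpha\in\Psi}\frac{1-uqe^{\theta-\alpha}}{1-e^{-\alpha}}\bigg]\bigg).
$$
\end{cor}

Theorem \ref{thm:main} falls short of the orthogonal analogue of the theorem of Linshaw and Song, which was our goal. We do not decide whether $L_k(\mathfrak{so}_N)$ is classically free. Our argument uses only products of $k$ functionals of degree at most two, so it cannot reach degrees above $2k$. We also make no claim that the additive constants in $\delta(k)$ are optimal.

Several of the techniques are standard. The duality between powers of linear forms and symbolic powers is due to Emsalem and Iarrobino \cite{EI}. The comparison of a PBW graded module with a tensor product of smaller ones is taken from the work of Feigin, Fourier and Littelmann \cite{FFoL}. The use of kernel bundles and their exterior powers comes from the theory of syzygies; see \cite{EL}.

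\section{Powers of the ideal}\label{sec:powers}

We keep the notation of Theorem \ref{thm:sat}, and put $R=P/I$, $\cO=\cO_Z$ and $D=\dim Z$. We need the following known facts.
\begin{itemize}
\item For $e\geq0$ we have $R_e=H^0(Z,\cO(e))$, by the Borel--Weil theorem.
\item The algebra $R$ is Koszul \cite{Be,IM}. In particular, $I$ is generated by $I_2$.
\item A Koszul quotient $R$ of a polynomial ring $P$ satisfies $\Tor_i^P(R,\C)_j=0$ for $j>2i$. This is due to Backelin and Kempf; see \cite{Ke,ACI}. In particular, the syzygies among the quadrics of $I$ are generated in degrees at most $4$.
\end{itemize}

\subsection{Homogeneous bundles}
We call a sheaf on $Z$ \emph{acyclic} if it has no cohomology in positive degrees.

\begin{lemma}\label{lem:bott}
Let $\cF$ be an $H$-equivariant subbundle of $(E^*)^{\otimes s}\otimes\cO$. If $e\geq bs$, then $\cF(e)$ is acyclic.
\end{lemma}

\begin{proof}
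Let $Q$ be the stabilizer of the highest weight line, so that $Z=H/Q$. The dual of the fiber of $\cF(e)$ at the base point is a quotient of the $Q$-module $E^{\otimes s}\otimes\C_{e\lambda}$. Each of its composition factors $U$ is an irreducible module for the Levi factor of $Q$. The highest weight of $U$ has the form
$$\mu=e\lambda+\nu_1+\dots+\nu_s,$$
where the $\nu_i$ are weights of $E$.

Let $\alpha$ be a simple root. If $\langle\lambda,\alpha^\vee\rangle=0$, then $\alpha$ is a root of the Levi factor, so $\langle\mu,\alpha^\vee\rangle\geq0$. Otherwise \eqref{eq:b} gives
$$\langle\mu,\alpha^\vee\rangle\geq(e-bs)\langle\lambda,\alpha^\vee\rangle\geq0.$$
Hence $\mu$ is dominant, and the bundle $H\times^QU^*$ is acyclic by Bott's theorem \cite{Bo}. These bundles are the successive quotients of a filtration of $\cF(e)$.
\end{proof}

\subsection{Relations}
Since $Z$ is smooth, $\cC=(\cI/\cI^2)(2)$ is a vector bundle, and
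$$\Sym^j\cC=(\cI^j/\cI^{j+1})(2j).$$
Define the equivariant bundle $\cM$ by the exact sequence
\begin{equation}\label{eq:M}
0\longrightarrow\cM\longrightarrow I_2\otimes\cO\longrightarrow\cC\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:relations}
If $e\geq4b+2$, the multiplication map $I_2\otimes R_e\to(I/I^2)_{e+2}$ vanishes on the subspace $H^0(\cM(e))$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the kernel of the multiplication map $I_2\otimes P_2\to P_4$. It generates the module of syzygies in all degrees at least $4$. So the sequence
$$\Sigma\otimes\cO_{\PP(E)}(-4)\longrightarrow I_2\otimes\cO_{\PP(E)}(-2)\longrightarrow\cI\longrightarrow0$$
is exact. Restricting to $Z$ gives an equivariant surjection $\Sigma\otimes\cO\to\cM(2)$.

The kernel $\cM'$ of this surjection is a subbundle of $(E^*)^{\otimes4}\otimes\cO$. Since $e-2\geq 4b$, Lemma \ref{lem:bott} gives $H^1(\cM'(e-2))=0$. Therefore $H^0(\cM(e))$ is the image of $\Sigma\otimes R_{e-2}$ in $I_2\otimes R_e$. This image maps to zero in $I/I^2$ by the definition of $\Sigma$.
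\end{proof}

\begin{lemma}\label{lem:graded}
Let $j\geq1$ and $e\geq\max\{4b+2,\,2b\min(j,D+1)\}$. Then $(\Sym^j\cC)(e)$ is acyclic, and the natural map
$$(I^j/I^{j+1})_{2j+e}\longrightarrow H^0\big((\Sym^j\cC)(e)\big)$$
is an isomorphism.
\end{lemma}

\begin{proof}
The $j$-th symmetric power of \eqref{eq:M}, twisted by $\cO(e)$, is an exact sequence
$$0\longrightarrow\cK_j\longrightarrow\cdots\longrightarrow\cK_1\longrightarrow\cK_0\longrightarrow(\Sym^j\cC)(e)\longrightarrow0,$$
where $\cK_i=\Sym^{j-i}(I_2)\otimes(\bigwedge^i\cM)(e)$. Put $\cK_i=0$ for $i>j$. The bundle $\bigwedge^i\cM$ is a subbundle of $(E^*)^{\otimes2i}\otimes\cO$. By Lemma \ref{lem:bott} and the hypothesis on $e$, the bundle $\cK_i$ is acyclic for all $i\leq D+1$.

Let $\cB_0=(\Sym^j\cC)(e)$, and for $i\geq 1$ let $\cB_i$ be the image of $\cK_i\to\cK_{i-1}$. The sequences $0\to\cB_{i+1}\to\cK_i\to\cB_i\to0$ give injections
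$$H^p(\cB_i)\hookrightarrow H^{p+1}(\cB_{i+1}),\qquad p\geq1,\quad i\leq D+1 .$$
Start with $i\leq2$ and $1\leq p\leq D$, and iterate until the cohomological degree is $D+1$. The largest index for which we need acyclicity is $i+D-p\leq D+1$. Since $H^{D+1}$ vanishes on $Z$, the bundles $\cB_0$, $\cB_1$ and $\cB_2$ are acyclic. This proves the first claim. It also shows that
$$
\Sym^{j-1}(I_2)\otimes H^0(\cM(e))\longrightarrow\Sym^j(I_2)\otimes R_e\stackrel{\rho}{\longrightarrow}H^0(\cB_0)\longrightarrow0
$$
is exact.

Now $\rho$ factors as
$$\Sym^j(I_2)\otimes R_e\stackrel{\sigma}{\longrightarrow}(I^j/I^{j+1})_{2j+e}\longrightarrow H^0(\cB_0),$$
where $\sigma$ is multiplication. The map $\sigma$ is surjective because $I$ is generated by $I_2$, and it vanishes on $\ker\rho$ by Lemma \ref{lem:relations}. So the second arrow is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
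For $j=0$, statement (2) is the Borel--Weil--Bott theorem. For $1\leq j\leq m-1$, the integer $e=d-2j$ is at least $d-2m+2$, so (2) follows from Lemma \ref{lem:graded}.

For (1), let $f\in I^{(m)}_d$, and suppose that $f\in I^j$ with $j<m$. The section of $(\cI^j/\cI^{j+1})(d)$ defined by $f$ is zero, so $f\in I^{j+1}$ by (2). By induction on $j$, we get $f\in I^m$. The opposite inclusion is clear.
\end{proof}

\section{The dual of the arc algebra}\label{sec:dual}

\subsection{Truncation}
Fix $n\geq1$, and from now on let
$$E=\bigoplus_{j=0}^n\g\otimes t^{-j-1}.$$
Let $\pr:S\to\Sym(E)$ be the algebra homomorphism which fixes $E$ and kills $x(-j)$ for $j>n+1$. It preserves degree and weight, and is bijective in weights at most $n+1$.

The vectors
$$\pr x(z)=x\otimes\sum_{j=0}^nz^jt^{-j-1},\qquad x\in\OO,\ z\in\C,$$
are dense in the affine cone $\widehat Z$ over
$$Z=\PP(\OO)\times\PP^1\subset\PP(E).$$
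Here $\PP^1$ is embedded as the rational normal curve of degree $n$. It follows that
\begin{equation}\label{eq:powerideal}
\pr(\J_k)=\big(y^{k+1}\,\big|\ y\in\widehat Z\big).
\end{equation}

Let $G$ be the simply connected group with Lie algebra $\g$, and put $H=G\times SL_2$. We identify $E$ with the irreducible $H$-module $\g\otimes\Sym^n\C^2$, in such a way that $Z$ is the orbit of the highest weight line.

\begin{lemma}\label{lem:constants}
For every $n$, we have $\dim Z=2h^\vee-2$, and \eqref{eq:b} holds with $b=2$.
\end{lemma}

\begin{proof}
We have $\dim Z=\dim\OO=2h^\vee-2$; see \cite{W}.

For the simple root $\alpha$ of $SL_2$, we have $\langle\lambda,\alpha^\vee\rangle=n$ and $\langle\nu,\alpha^\vee\rangle\geq-n$. Now let $\alpha$ be a simple root of $\g$ with $c=\langle\theta,\alpha^\vee\rangle>0$, and let $\beta$ be a weight of $\g$. If $\alpha$ is long, then $\langle\beta,\alpha^\vee\rangle\geq-2\geq-2c$. If $\alpha$ is short, then $c\geq2$ because $\theta$ is long, so $\langle\beta,\alpha^\vee\rangle\geq-3\geq-2c$.
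\end{proof}

\subsection{Inverse systems}
We regard $\Sym(E)$ as the algebra of differential operators with constant coefficients acting on $P=\Sym(E^*)$. This gives perfect pairings
$$\Sym^d(E)\times P_d\longrightarrow\C,\qquad \langle v,f\rangle=(\partial_vf)(0).$$
By composing with $\pr$, we also regard each $f\in P_d$ as a linear functional on $S$, which vanishes outside $S_d$. The next lemma is a case of the duality in \cite{EI}.

\begin{lemma}\label{lem:inverse}
For $d>k$, the annihilator of $\pr(\J_k)_d$ in $P_d$ is $I^{(d-k)}_d$.
\end{lemma}

\begin{proof}
A form $g$ of degree $k+1$ satisfies $\langle y^{k+1},g\rangle=(k+1)!\,g(y)$. So by \eqref{eq:powerideal}, a form $f\in P_d$ annihilates $\pr(\J_k)_d$ if and only if all its partial derivatives of order $d-k-1$ vanish on $\widehat Z$. By Euler's formula, this holds if and only if all partial derivatives of order at most $d-k-1$ vanish on $\widehat Z$.
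\end{proof}

\begin{prop}\label{prop:products}
Let $d\leq\delta(k)$. The annihilator of $\pr(\J_k)_d$ in $P_d$ is spanned by products $f_1\cdots f_k$ in which each factor lies in $P_0$, $P_1$ or $I_2$.
\end{prop}

\begin{proof}
If $d\leq k$, the annihilator is all of $P_d$, and the claim is clear.

Let $d>k$ and put $m=d-k$. We check that Theorem \ref{thm:sat} applies. This is clear for $m=1$. For $m\geq2$, by Lemma \ref{lem:constants} we need
\begin{equation}\label{eq:range}
2k-d+2\ \geq\ \max\big\{10,\ 4\min(d-k-1,\,2h^\vee-1)\big\}.
\end{equation}
If $d\leq2k-8h^\vee+6$, the left side is at least $4(2h^\vee-1)$, and this is at least $12$. If $d\leq2k-8$ and $5d\leq6k+6$, the left side is at least $10$ and at least $4(d-k-1)$. So \eqref{eq:range} holds whenever $k+2\leq d\leq\delta(k)$.

By Lemma \ref{lem:inverse} and Theorem \ref{thm:sat}, the annihilator is $(I^m)_d=(I_2)^mP_{d-2m}$. This is spanned by products of $m$ elements of $I_2$ and $d-2m$ linear forms. The number of factors is $d-m=k$.
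\end{proof}

\section{Application}\label{sec:application}

In this section we prove Theorem \ref{thm:main} and Corollary \ref{cor:char}.

\subsection{Level one}
The following lemma is proved in Section \ref{sec:proof}.

\begin{lemma}\label{lem:levelone}
For every simple Lie algebra $\g$, the ideals $\gr N_1$ and $\J_1$ agree in degrees at most $2$.
\end{lemma}

The equality of these ideals in all degrees is stated in \cite{F1}. By \cite{SZ} that statement fails for $E_8$, so we do not use it.

\subsection{The diagonal embedding}
The module $L_1(\g)^{\otimes k}$ has level $k$. Its vector $\vac^{\otimes k}$ is killed by $\g[t]$. It is also killed by $e_\theta(-1)^{k+1}$, since $e_\theta(-1)^2\vac=0$ in each factor. So we have a homomorphism $L_k(\g)\to L_1(\g)^{\otimes k}$. It carries the PBW filtration into the tensor product of the PBW filtrations. Consider the composite
\begin{equation}\label{eq:composite}
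\Phi:S\longrightarrow S/\J_k\stackrel{\pi_k}{\longrightarrow}\gr L_k(\g)\longrightarrow(S/\gr N_1)^{\otimes k}.
\end{equation}
It is induced by the iterated coproduct $\Delta:S\to S^{\otimes k}$, which is the algebra homomorphism sending each generator to the sum of its $k$ copies.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\pi_k$ is surjective, both statements follow once we show that $\ker\Phi\cap S_d\subset\J_k$ for $d\leq\delta(k)$. The map $\Phi$ preserves the weight. So let $v\in\ker\Phi\cap S_d$ be homogeneous of weight $r$, and choose $n\geq\max(r,1)$ in Section \ref{sec:dual}.

Let $f_1,\dots,f_k$ each lie in $P_0$, $P_1$ or $I_2$. As a functional on $S$, each $f_i$ vanishes on $\J_1$. This is clear in degrees $0$ and $1$, and in degree $2$ it follows from Lemma \ref{lem:inverse} with $k=1$. By Lemma \ref{lem:levelone}, each $f_i$ vanishes on $\gr N_1$. Hence $f_1\otimes\dots\otimes f_k$ is a well-defined functional on $(S/\gr N_1)^{\otimes k}$. The Leibniz rule gives
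$$\langle\pr v,f_1\cdots f_k\rangle=(f_1\otimes\dots\otimes f_k)(\Delta v)=(f_1\otimes\dots\otimes f_k)(\Phi(v))=0 .$$

By Proposition \ref{prop:products}, it follows that $\pr v\in\pr(\J_k)$. The ideal $\J_k$ is graded by weight and $\pr$ is injective in weight $r$, so $v\in\J_k$.
\end{proof}

\subsection{Characters}

\begin{proof}[Proof of Corollary \ref{cor:char}]
It is enough to prove the formula modulo $q^{n+2}$ for each $n$. Let the torus $T\times\C^*$ act on $E$, where $T\subset G$ is a maximal torus and $\C^*$ acts by the weight grading. This action preserves $Z$.

For $d\leq k$ there is nothing to prove, by Theorem \ref{thm:main}. Let $k<d\leq\delta(k)$. By Theorem \ref{thm:main} and Lemma \ref{lem:inverse}, the degree $d$ part of $\gr L_k(\g)$ agrees with $(I^{(d-k)}_d)^*$ in weights at most $n+1$. By Theorem \ref{thm:sat},
\begin{equation}\label{eq:euler}
\ch\,(I_d^{(d-k)})^*=\ch\Sym^d(E)-\sum_{j=0}^{d-k-1}\chi\big((\cI^j/\cI^{j+1})(d)\big)^*,
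\end{equation}
where $\chi$ is the equivariant Euler characteristic and $*$ denotes the dual character.

The torus has finitely many fixed points on $Z$, namely $[e_\beta(-1)]$ and $[e_\beta(-n-1)]$ for the long roots $\beta$. At a fixed point $p$, let $\ell_p$ be the character of the corresponding line in $E$, and let $\widehat T_p\subset E$ be the affine tangent space. The Atiyah--Bott fixed point formula gives
$$\chi\big((\cI^j/\cI^{j+1})(d)\big)^*=\sum_p\frac{\ell_p^{\,d-j}\,\ch\Sym^j(E/\widehat T_p)}{\prod_\tau(1-\tau)},$$
where $\tau$ runs over the characters of $T_pZ$. We expand each term as a power series in $q$. Since $d-j\geq k+1\geq2$, the points $[e_\beta(-n-1)]$ contribute multiples of $q^{2n+2}$, and may be dropped.

The remaining points form the $W$-orbit of $p=[e_\theta(-1)]$. There $\ell=\ell_p=qe^\theta$, and the tangent characters are $q$ and $e^{-\alpha}$ for $\alpha\in\Psi$. Hence
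$$\sum_{j\geq0}u^j\ch\Sym^j(E/\widehat T_p)=\ch\Sym(E)\cdot(1-u\ell)(1-uq\ell)\prod_{\alpha\in\Psi}(1-u\ell e^{-\alpha}).$$
Multiply the right side of \eqref{eq:euler} by $u^d$ and sum over $d$. The sum over $d-j\geq k+1$ produces the factor $(u\ell)^{k+1}/(1-u\ell)$. Since $\ch\Sym(E)$ is $W$-invariant and congruent to $\ch S$ modulo $q^{n+2}$, we obtain the stated formula.
\end{proof}

\section{Proof of Lemma \ref{lem:levelone}}\label{sec:proof}

Let $V_{2\theta}\subset\g\otimes\g$ be the Cartan component, which is spanned by the vectors $x\otimes x$ for $x\in\OO$. Elements of $\g$ act on each tensor factor by the adjoint action.

\begin{lemma}\label{lem:casimir}
Let $w\in\g\otimes\g$. If $(x\otimes1-1\otimes x)w\in V_{2\theta}$ for all $x\in\g$, then $w=0$.
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be an orthonormal basis of $\g$, and put
$$\Omega=\sum_ix_i\otimes x_i,\qquad D_i=x_i\otimes1-1\otimes x_i .$$
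As operators on $\g$, we have $\sum_ix_i^2=2h^\vee$ and $\sum_ix_ix_jx_i=h^\vee x_j$. On $\g\otimes\g$, we have
$$\sum_{i,j}x_ix_j\otimes x_jx_i=\Omega^2+\frac12\sum_{i,j}[x_i,x_j]\otimes[x_j,x_i]=\Omega^2+h^\vee\Omega .$$
Therefore
$$\sum_iD_i^2=4h^\vee-2\Omega,\qquad\sum_iD_i\,\Omega\, D_i=2h^\vee\Omega-2(\Omega^2+h^\vee\Omega)=-2\Omega^2 .$$

The operator $\Omega$ acts on $V_{2\theta}$ by $(\theta,\theta)=2$, so $\Omega D_iw=2D_iw$ for all $i$. Applying $D_i$ and summing gives $-2\Omega^2w=2(4h^\vee-2\Omega)w$, that is,
$$\big((\Omega-1)^2+4h^\vee-1\big)w=0 .$$
On each irreducible summand of $\g\otimes\g$, the operator $\Omega$ is a rational scalar. So the operator in the last equation is invertible, and $w=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:levelone}]
The submodule $N_1$ is graded by weight and does not contain $\vac$. Since $y(j)x(-j)\vac=j(y,x)\vac$, it contains no nonzero vector $x(-j)\vac$. So $\gr N_1$ vanishes in degrees $0$ and $1$.

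The operators $x(1)$ and the Sugawara operator $L_1$ preserve both $N_1$ and the PBW filtration. So they act on $S$ and preserve $\gr N_1$. They act by the derivations which kill $y(-1)$ and satisfy
$$x(1)\cdot y(-j)=[x,y](1-j),\qquad L_1\cdot y(-j)=j\,y(1-j),\qquad j\geq2 .$$

We represent an element $v\in S_2$ of weight $p+2$ by a family $(v_{ab})_{a+b=p}$ in $\g\otimes\g$, with $a,b\geq 0$. Here a tensor $x\otimes y$ in position $(a,b)$ stands for $x(-a-1)y(-b-1)$. The family is unique if we require that $v_{ba}$ be the flip of $v_{ab}$. In this notation,
\begin{align}
(L_1v)_{ab}&=(a+2)\,v_{a+1,b}+(b+2)\,v_{a,b+1},\label{eq:L1}\\
(x(1)v)_{ab}&=(x\otimes1)\,v_{a+1,b}+(1\otimes x)\,v_{a,b+1}.\label{eq:x1}
\end{align}
The part of $\J_1$ of degree $2$ and weight $p+2$ is $\partial^pV_{2\theta}$. It consists of the constant families with value in $V_{2\theta}$.

Let $v\in\gr N_1$ have degree $2$ and weight $p+2$. We show that $v\in\J_1$ by induction on $p$. For $p=0$ this holds because the weight $2$ part of $N_1$ is $U(\g)e_\theta(-1)^2\vac$.

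Let $p\geq1$. By induction, $L_1v=\partial^{p-1}r$ for some $r\in V_{2\theta}$. We have $L_1\partial^pr=p(p+3)\partial^{p-1}r$. So after subtracting an element of $\J_1$ from $v$, we may assume that $L_1v=0$. By \eqref{eq:L1}, there is then a $w\in\g\otimes\g$ with
$$v_{ab}=\frac{(-1)^a}{(a+1)!\,(b+1)!}\,w .$$
By \eqref{eq:x1}, for $a+b=p-1$ we have
$$(x(1)v)_{ab}=\frac{(-1)^a}{(a+2)!\,(b+2)!}\Big((a+2)(1\otimes x)-(b+2)(x\otimes1)\Big)w .$$
By induction again, $x(1)v\in\J_1$. Therefore
$$\big((a+2)(1\otimes x)-(b+2)(x\otimes1)\big)w\in V_{2\theta}.$$
Adding the same relation with $a$ and $b$ exchanged gives
$$(p+3)(1\otimes x-x\otimes1)w\in V_{2\theta}$$
for all $x\in\g$. By Lemma \ref{lem:casimir}, $w=0$, and hence $v=0$.
\end{proof}

\end{document}
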